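\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\G{\mathbb{G}}
\def\dP{\mathbb{P}}\def\E{\mathbb{E}}
\def\cX{\mathcal{X}}\def\cL{\mathcal{L}}\def\cT{\mathcal{T}}
\def\nX{\nabla_{\!\cX}}\def\oH{\overline H}\def\oL{\overline L}
\def\e{\varepsilon}\def\st{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large\bf Stochastic homogenization of viscous non-coercive Hamilton-Jacobi equations in Carnot groups: the quadratic threshold.}
\author{Claude}
\date{Autonomous unpublished manuscript}
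\maketitle

\begin{abstract}
\noindent We consider convex Hamilton-Jacobi equations with a vanishing horizontal diffusion on a Carnot group, in a medium which is stationary ergodic in space and time. We prove almost sure homogenization in three cases: no diffusion and any superlinear Hamiltonian; any degenerate diffusion and a superquadratic Hamiltonian; a uniformly subelliptic diffusion and any power growth $\lambda>1$. The exponent $2$ is sharp. For every $\lambda\in(1,2]$ we construct a smooth periodic medium on a group of step two for which no effective Hamiltonian exists, even for weak convergence along a subsequence. This cannot happen in Euclidean space.
\end{abstract}

\section{Introduction}

Solutions of a Hamilton-Jacobi equation in a finely structured random medium are expected to follow a deterministic law on large scales. We study this question when the equation involves only derivatives along the generators $X_1,\dots,X_m$ of a Carnot group $\G$. Let $\nX$ and $\nX^2$ be the horizontal gradient and Hessian, and $\delta_r$ the dilations of the group. The problem is
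\begin{equation}\label{eps}
\left\{\begin{aligned}
&u^\e_t-\e\tr\big(A(t/\e,\delta_{1/\e}x,\omega)\nX^2u^\e\big)+H\big(t/\e,\delta_{1/\e}x,\nX u^\e,\omega\big)=0,\quad t>0,\\
&u^\e(0,\cdot)=g.
\end{aligned}\right.
\end{equation}
Here $A\ge0$ and $H$ is convex and superlinear in the horizontal gradient. It is not coercive in the full gradient. One asks whether $u^\e$ converges to the solution of a deterministic problem
\begin{equation}\label{eff}
u_t+\oH(\nX u)=0,\quad t>0,\qquad u(0,\cdot)=g .
\end{equation}

In Euclidean space the first-order case is due to Souganidis \cite{S} and Rezakhanlou-Tarver \cite{RT}, and to Schwab \cite{Sc} for time-dependent media. Viscous equations in time-independent media homogenize for every power growth $\lambda>1$ and every degenerate $A$ with a Lipschitz square root; see \cite{LS1,KRV,LS2,AS,AT}. Time-dependent media were treated by Kosygina-Varadhan \cite{KV} for the Laplacian, and by Jing-Souganidis-Tran \cite{JST} for $\lambda>2$.

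In Carnot groups, Dirr, Dragoni, Mannucci and Marchi \cite[Theorem 3.2]{DDMM} proved homogenization for $A=0$ and a time-independent $H$ of power growth. They need an additional condition (L6), which in particular forces $H$ to be even in the gradient. They leave the extension of the second-order theory as a problem for further research. Related results are the shape theorem of Cantrell-Furman \cite{CF} for ergodic metrics on nilpotent groups, and periodic subelliptic homogenization, e.g.\ \cite{BW,MS}.

Theorem \ref{main} below removes (L6) and the power growth, and allows time dependence. It also covers every degenerate diffusion when $H$ is superquadratic, and uniformly positive $A$ for every $\lambda>1$. The Euclidean theory suggests that the remaining case, degenerate $A$ and $1<\lambda\le2$, should homogenize too. Theorem \ref{counter} shows that it does not, even in smooth, periodic, time-independent media. Thus
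\begin{quote}
\emph{convex Hamiltonians of growth $\lambda>1$ homogenize for all diffusions on all Carnot groups if and only if $\lambda>2$.}
\end{quote}
Jin \cite{J} recently showed that viscosity can destroy Euclidean stochastic homogenization for quasiconvex Hamiltonians. In our example the Hamiltonian is convex, and the obstruction comes from the group.

The positive result rests on an additive Harnack inequality, which replaces the Lipschitz and H\"older estimates of the Euclidean theory. From it we obtain correctors by adapting the weak convergence method of Lions-Souganidis \cite{LS2}. Almost sure convergence then follows from the subadditive ergodic theorem along horizontal lines. The use of these lines is taken from \cite{DDMM}; see also \cite{CF}.

Section 2 contains the notation and a regularization of the Carnot-Carath\'eodory distance. Section 3 lists the assumptions and results. The Harnack inequality is proved in Section 4, the effective Hamiltonian is built in Section 5, and convergence is shown in Section 6. Section 7 contains the counterexamples. Well-posedness is proved in the Appendix.

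\section{Preliminaries: Carnot groups.}

We refer to \cite{BLU2} for the standard facts recalled here. In exponential coordinates a Carnot group of step $\st$ is $\G=\R^N\ni x=(x^{(1)},\dots,x^{(\st)})$, with $x^{(1)}\in\R^m$. It has a polynomial product $xy$, identity $0$, and automorphisms $\delta_rx=(rx^{(1)},\dots,r^{\st}x^{(\st)})$. Lebesgue measure is bi-invariant. We write $|\cdot|$ both for it and for Euclidean norms.

For $\alpha\in\R^m$ put $e^\alpha=(\alpha,0,\dots,0)$. The curves $s\mapsto xe^{s\alpha}$ are the \emph{$\cX$-lines}. The horizontal gradient $\nX\varphi=(X_i\varphi)_i$ and the symmetrized horizontal Hessian satisfy
\[
\tfrac{d}{ds}\varphi(xe^{s\alpha})=\alpha\cdot\nX\varphi,\qquad
\tfrac{d^2}{ds^2}\varphi(xe^{s\alpha})=\alpha\cdot(\nX^2\varphi)\alpha .
\]
Every point is a finite product of elements $e^{\alpha}$, with $\alpha$ parallel to one of the basis vectors $e_i$. For $p\in\R^m$ the homomorphism $\pi_p(x)=p\cdot x^{(1)}$ has $\nX\pi_p=p$ and $\nX^2\pi_p=0$.

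The Carnot-Carath\'eodory distance $d$ is geodesic, left-invariant and homogeneous. We write $\|x\|=d(0,x)$, $B_r(x)$ for closed balls, and $B_r=B_r(0)$. The smooth function
\[
\langle x\rangle=\Big(1+\sum_j|x^{(j)}|^{2\st!/j}\Big)^{1/(2\st!)}
\]
is comparable to $1+\|x\|$ and has bounded horizontal gradient and Hessian.

Space-time $\R\times\G$ is also a Carnot group. Its points are $z=(t,x)$, its dilations are $D_r(t,x)=(rt,\delta_rx)$, and $l_\alpha(t)=(t,e^{t\alpha})$ are one-parameter subgroups.

Our barriers need a norm with non-vanishing horizontal gradient and an upper bound on the horizontal Hessian. Smooth homogeneous norms lack the first property in general. We use an inf-convolution instead, in the spirit of the semiconcave Lyapunov functions of \cite{R}.

\begin{lemma}\label{rho}
There are $C>0$ and a continuous function $\rho$ with $\|x\|/2\le\rho(x)\le\|x\|$ and the following property. For every $x\neq0$ there is a smooth $\phi$ such that $\phi\ge\rho$ near $x$, $\phi(x)=\rho(x)$, and
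\[
1/2\le|\nX\phi(x)|\le C,\qquad |\nX^2\phi(x)|\le C/\rho(x).
\]
\end{lemma}
\begin{proof}
Let $\Theta(s,y)=s+Ms|\delta_{1/s}y|^2$. Put $\rho(0)=0$ and, for $x\ne0$,
\[
\rho(x)=\inf_{y\ne0}\Theta(\|y\|,xy^{-1}).
\]
This function is homogeneous, so we may take $\|x\|=1$. The choice $y=x$ gives $\rho(x)\le1$. Any $y$ giving a value at most $1$ has $s:=\|y\|\le1$ and $M|xy^{-1}|^2\le1$. Fix $M$ so large that this forces $s\ge1-1/(8\st)$. The infimum is then a minimum over a fixed compact set. Hence $\rho$ is continuous and $\rho(x)\geq1/2$.

For a minimizer $y$ set $\phi(x')=\Theta(s,x'y^{-1})$. The upper bounds on its derivatives follow by compactness. Since $M|\delta_{1/s}(xy^{-1})|^2\le(1-s)/s\le1/(4\st)$, we have $\partial_s\Theta(s,xy^{-1})\ge1/2$. Moving a distance $h$ along a geodesic from $y$ to $0$, we reach a point $yk$ with $\|k\|=h$ and $\|yk\|=s-h$. By minimality,
\[
0\le\Theta(s-h,xk^{-1}y^{-1})-\Theta(s,xy^{-1})\le-h/2+h|\nX\phi(x)|+o(h).\qedhere
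\]
\end{proof}

\section{Statement of the problem and main results.}

Let $(\Omega,\mathcal F,\dP)$ be a probability space. The coefficients are measurable in $\omega$ and continuous in the other variables. In the following assumptions $C_0,\Psi_1,\Psi_2$ are deterministic.
\begin{description}
\item[(A)] $A=\Sigma\Sigma^T$ and $\tr A\le C_0$. The $m\times m$ matrix $\Sigma(t,x,\omega)$ is continuous, and locally Euclidean Lipschitz in $x$, locally uniformly in $t$.
\item[(H1)] $H(t,x,q,\omega)$ is convex in $q\in\R^m$.
\item[(H2)] $\Psi_1(|q|)\le H\le\Psi_2(|q|)$, where the $\Psi_i$ are continuous and nondecreasing, $\Psi_2\ge0$, and $\Psi_1(s)/s\to\infty$ as $s\to\infty$.
\item[(H3)] For every $\omega$, compact $K\subset\R\times\G$ and $\theta\in(0,1)$, there is $\eta>0$ such that
\[
H(t,y,\theta q,\omega)\le\theta H(t,x,q,\omega)+C_0(1-\theta)
\]
whenever $(t,x),(t,y)\in K$ and $|x-y|(1+|q|)\le\eta$.
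\item[(H4)] There is a jointly measurable, measure-preserving, ergodic right action $(\tau_z)$ of $\R\times\G$ on $\Omega$ such that $A(zz',\omega)=A(z',\tau_z\omega)$ and $H(zz',q,\omega)=H(z',q,\tau_z\omega)$.
\end{description}
Time-independent media are included by letting $\R$ act trivially. We say that $H$ has \emph{growth $\lambda$} if, for a deterministic $C$,
\[
C^{-1}|q|^\lambda-C\le H\le C(1+|q|^\lambda).
\]

\begin{remark}\label{remH3}
By convexity, (H3) follows from the classical condition $|H(t,x,q)-H(t,y,q)|\le\overline m(|x-y|(1+|q|))$, where $\overline m$ is a modulus of continuity.

It also follows from the assumptions of \cite{DDMM}. These give growth $\lambda>1$ and, since their modulus is concave, $|H(x,q)-H(y,q)|\le\overline m(Cd(x,y))(1+|q|^\lambda)$. Let $\xi$ be a subgradient of $H(x,\cdot)$ at $\theta q$. Then $|\xi||\theta q|\ge H(x,\theta q)-H(x,0)$, and so
\[
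\theta H(x,q)-H(x,\theta q)\ge(1-\theta)H^*(x,\xi)\ge(1-\theta)(c|\theta q|^\lambda-C).
\]
The positive term absorbs $H(y,\theta q)-H(x,\theta q)$ when $y$ is close to $x$.
\end{remark}

\begin{theorem}\label{main}
Assume {\bf(A)}, {\bf(H1)-(H4)} and one of the following conditions, with deterministic bounds:
\begin{enumerate}
\item[(a)] $A=0$;
\item[(b)] $H\ge|q|^2\psi(|q|)-C$, where $\psi>0$ is continuous and nondecreasing with $\int_1^\infty\frac{ds}{s\psi(s)}<\infty$ (for instance, $H$ has growth $\lambda>2$);
\item[(c)] $H$ has growth $\lambda>1$, $A\ge C^{-1}Id$, and $|A(t,x)-A(s,y)|\le C(|t-s|+d(x,y))^{\nu}$ for some $\nu>0$.
\end{enumerate}
Then there are a deterministic convex function $\oH:\R^m\to\R$, satisfying the bounds in {\bf(H2)}, and an event of probability one on which the following holds. For every bounded continuous $g$, the solutions of \eqref{eps} converge locally uniformly in $[0,\infty)\times\G$ to the solution of \eqref{eff}.
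\end{theorem}

By Remark \ref{remH3}, case (a) contains \cite[Theorem 3.2]{DDMM}. For media which are stationary only under a lattice, see Remark \ref{lattice}.

\begin{theorem}\label{counter}
Let $1<\lambda\le2$. In both statements below, the group has step two, and $\Sigma,b,V$ are smooth, independent of $t$, and periodic under a cocompact lattice.
\begin{enumerate}
\item[(i)] There is an example on a group of dimension $7$, with $H=|q|^\lambda-V(x)$ and $g=0$, in which $u^\e$ does not converge locally uniformly along any sequence $\e\to0$.
\item[(ii)] There is an example on a group of dimension $11$, with $H=|q|^\lambda-b(x)\cdot q-V(x)$, which has no effective Hamiltonian. Precisely, there are no continuous $\oH$ and sequence $\e_n\to0$ such that, for every $g\in C_c^\infty(\G)$, the $u^{\e_n}$ converge in the sense of distributions to a solution of \eqref{eff}.
\end{enumerate}
\end{theorem}

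These examples satisfy (A) and (H1)-(H3). A uniform random translation makes them satisfy (H4), and does not affect the conclusions. We do not know whether such examples exist in the Heisenberg groups. We also leave open the growth rates between $|q|^2$ and condition (b), such as $|q|^2\log|q|$.

We write $P^\e u=u_t-\cL^\e u+H(D_{1/\e}z,\nX u)$ for the operator in \eqref{eps}, and $P=P^1$, $\cL=\cL^1$. Thus
\[
P^\e(\e\,u\circ D_{1/\e})=(Pu)\circ D_{1/\e}.
\]
Differential inequalities are understood in the viscosity sense, and $0<\e\le1$. Solutions of Cauchy problems are continuous, and bounded on bounded time intervals. The next two statements are proved in the Appendix.

\begin{lemma}\label{calc}
Assume {\bf(A)}, {\bf(H1)}, {\bf(H3)} and the upper bound in {\bf(H2)}. In an open set, let $u_1,u_2$ be upper semicontinuous with $P^\e u_i\le f_i$, and let $v$ be lower semicontinuous with $P^\e v\ge f$. Each right-hand side may be a continuous function of the point and of the value of the unknown. Let $\theta\in(0,1)$.
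\begin{enumerate}
\item[(i)] $P^\e(\theta u_1+(1-\theta)u_2)\le\theta f_1+(1-\theta)f_2$.
\item[(ii)] Let $\varphi$ be smooth. At a local maximum of $\theta u_1-v-\varphi$ where $|\nX\varphi|\le(1-\theta)R$, we have
\[
\varphi_t-\cL^\e\varphi\le\theta f_1-f+(1-\theta)\big(C_0+\Psi_2(2R+1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proposition}\label{wp}
Under the assumptions of Lemma \ref{calc}, comparison holds for bounded sub- and supersolutions of the Cauchy problem. It also holds for
\begin{equation}\label{disc}
\e v+P(\pi_p+v)=0\quad\text{in }\R\times\G .
\end{equation}
If all of {\bf(H2)} holds, then \eqref{eps} has a unique solution for each bounded continuous $g$, and \eqref{disc} has a unique bounded solution $v_p^\e$, with $\Psi_1(|p|)\le-\e v_p^\e\le\Psi_2(|p|)$. These solutions are measurable in $\omega$. The first depends continuously on $g$ under bounded, locally uniform convergence.
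\end{proposition}

\section{An additive Harnack inequality.}

In this section $\omega$ is fixed, and the constants do not depend on it. Conditions (a)-(c) enter the proof of Theorem \ref{main} only through the following result.

\begin{theorem}\label{harnack}
Under the assumptions of Theorem \ref{main}, for every $M$ there is a nondecreasing $\Lambda:[0,\infty)\to[0,\infty)$ with the following property. If $u$ is continuous and $-M\le Pu\le M$ in $(s-1,\infty)\times\G$, then
\begin{equation}\label{cone}
u(t,x)\le u(s,y)+(t-s)\,\Lambda\Big(\frac{d(x,y)}{t-s}\Big)\qquad\text{for all } t\ge s+1,\ x,y\in\G .
\end{equation}
\end{theorem}

By translating and chaining along a geodesic, it suffices to take $s=0$ and prove
\begin{equation}\label{unit}
u(t,x)\le u(0,0)+C_R\qquad\text{for }1\le t\le2,\ \|x\|\le R .
\end{equation}
We begin with barriers of Lasry-Lions type \cite{LL}. Compare the Euclidean superquadratic estimates in \cite{CLP,CS}.

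\begin{lemma}\label{barrier}
Let $u$ be continuous in $I\times\G$, where $I$ is an open interval. Let $s<t$ belong to $I$, and let $S>0$. The constants below are independent of $u$.
\begin{enumerate}
\item[(i)] If $u_t+\Psi_1(|\nX u|)\le M$, then $u(t,x)\le u(s,y)+K_S(t-s)$ whenever $d(x,y)\le S(t-s)$.
\item[(ii)] Suppose that one of the following holds, and define $\mu$ accordingly:
\begin{align}
&u_t-\cL u+M^{-1}|\nX u|^\lambda\le M,\ \ \lambda>1,&&\mu(r)=r^{-\kappa},\ \ \kappa=\tfrac{2-\lambda}{\lambda-1};\label{sub}\\
&u_t-\cL u+|\nX u|^2\psi(|\nX u|)\le M,&&\mu(r)=\sqrt r+1/\psi(r^{-1/2}).\label{sub2}
\end{align}
Then for $0<r\le1$,
\begin{equation}\label{B1}
u(t,x)\le\max_{B_r(y)}u(s,\cdot)+K_S\,\mu(r)\frac{t-s}{r^2}\qquad\text{if }d(x,y)\le S\,\frac{t-s}{r}.
\end{equation}
Moreover, if $1\le t-s\le3$, $d(x,y)\le R$ and $j\ge0$, then
\begin{equation}\label{B2}
u(t,x)\le\max_{B_{2^{-j}}(y)}u(s,\cdot)+C_R\sum_{i=0}^j\mu(2^{-i}).
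\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We take $(s,y)=(0,0)$. Of $A$ we use only that $A\geq0$ and $\tr A\le C_0$.

{\em Step 1: \eqref{B1} for $r=1$, under \eqref{sub}.} Choose $k>0$ with $\lambda(k+1)>k+2$. Let $\beta$ be smooth and nondecreasing on $(-\infty,1/2)$, zero on $(-\infty,1/8]$, and equal to $(1/2-\sigma)^{-k}$ for $\sigma$ near $1/2$. For $0<T\in I$ and $\eta>0$, the function
\[
u-\beta(\rho(x)-St)-Kt-\eta/(T-t)
\]
attains its maximum on $\{0\le t<T,\ \rho(x)<1/2+St\}$. Suppose that this happens at a positive time. Either $\beta$ vanishes nearby, or $\rho\ge1/8$ and we may replace $\rho$ by the function $\phi$ of Lemma \ref{rho}. In both cases we have a smooth test function, and
\[
K-S\beta'-C(\beta'+|\beta''|)+M^{-1}(\beta'/2)^\lambda\le M.
\]
By the choice of $k$, this is false for $K$ large. So the maximum is at $t=0$, at a point of $B_1$. Letting $\eta\to0$ gives the claim.

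{\em Step 2: part (i).} The same barrier works, because $-S\beta'+\Psi_1(\beta'/2)$ is bounded below. Apply the resulting estimate to $r^{-1}u\circ D_r$, and let $r\to0$.

{\em Step 3: general $r$.} Let $\tilde u(t,x)=u(r^2t,\delta_rx)/\mu(r)$, and rescale $A$ accordingly. Inequality \eqref{sub} is preserved, because $\lambda(\kappa+1)=\kappa+2>0$. In \eqref{sub2} the gradient term becomes $\mu|q|^2\psi(\mu|q|/r)\ge|q|^2-1$, and the right-hand side becomes $Mr^2/\mu\le M$. Hence Step 1 applies to $\tilde u$, uniformly in $r$. This is \eqref{B1}.

With $S=8$, \eqref{B1} passes from $B_r$ to $B_{2r}$ in time $r^2/4$, at cost at most $K\mu(r)$. Using this for $r=2^{-j},\dots,1/2$ takes time at most $1/12$. One more application, with $r=1$ and $S=2R$, gives \eqref{B2}.
\end{proof}

Part (i) proves \eqref{unit} in case (a). In case (b) we have $\sum_i\mu(2^{-i})<\infty$, and \eqref{unit} follows by letting $j\to\infty$ in \eqref{B2}.

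For the rest of the section we assume (c) with $1<\lambda\le2$, so that $\kappa\ge0$. After enlarging $M$, the function $u$ satisfies \eqref{sub} and
\begin{equation}\label{super}
u_t-\cL u+M|\nX u|^\lambda\ge-M .
\end{equation}
These two inequalities, and the assumptions on $A$, are preserved by translations and by the scaling $u\mapsto r^\kappa u(r^2t,\delta_rx)$ with $r\le1$.

We use the following facts from \cite{BLU1,BU}; see also \cite{BB}. For uniformly positive, bounded, H\"older continuous $A$, the operator $\partial_t-\cL$ has a fundamental solution $\Gamma(t,x;s,y)$. It has integral one in $y$, and integration against it solves the Cauchy problem with bounded continuous data. On bounded time intervals it satisfies two-sided Gaussian bounds, with constants depending only on $\G$ and the bounds on $A$. In particular, for $1\le\tau\le3$,
\[
0\le\Gamma(\tau,x;0,y)\le C,\qquad \Gamma(\tau,x;0,y)\ge c_0>0\ \text{ if }x,y\in B_1 .
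\]
The solutions so obtained have continuous derivatives $\partial_t,X_i,X_iX_j$. By group mollification they are also viscosity solutions.

\begin{lemma}\label{linear}
Let $1\le\tau\le3$ and $R\ge2$. Let $f$ be continuous, with $f_t-\cL f\le0$ and $0\le f\le1$ on $[0,\tau]\times B_R$. Then for $x\in B_1$,
\[
f(\tau,x)\le\min\Big\{C\int_{B_R}f(0,y)\,dy,\ \ 1-c_0\big|\{f(0,\cdot)=0\}\cap B_1\big|\Big\}+\frac CR .
\]
\end{lemma}
\begin{proof}
Let $0\le\chi\le1$ be a cutoff equal to $1$ on $B_{R/2}$ and supported in $B_R$. Let $F$ solve the linear equation with datum $\chi f(0,\cdot)$. By Lemma \ref{calc}(i) with $H=0$, the difference $f-F$ is a subsolution. On the parabolic boundary of $[0,\tau]\times B_{R/2}$ it lies below a smooth strict supersolution $C(\langle x\rangle+Ct)/R$. So it does inside as well. Now apply the bounds on $\Gamma$ to $F$.
\end{proof}

The next two arguments select points in the manner of Krylov and Safonov \cite{KS}.

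\begin{lemma}\label{local}
There are constants $R_1,C_1\geq1$ with the following property. Let $u$ be continuous and satisfy \eqref{sub}, \eqref{super} in an open strip containing $[-3,0]\times\G$. If $u\ge0$ on $[-3,0]\times B_{R_1}$ and $u(0,0)\le1$, then $u(-1,\cdot)\le C_1$ on $B_1$.
\end{lemma}
\begin{proof}
{\em Step 1.} Choose $k$ with $M|q|^\lambda\le M+k\,q\cdot Aq$. By \eqref{super}, the function $f=\exp(-k(u+2M(t+3)))$ satisfies $f_t-\cL f\le0$. Also $f\le1$ in the cylinder, and $f(0,0)\ge e^{-k(1+6M)}$. For $R_1$ large, Lemma \ref{linear} bounds $\int_{B_{R_1}}f(s,\cdot)$ from below for $s\in[-3,-1]$. Hence there are constants $b,\eta>0$ such that
\begin{equation}\label{meas}
\big|\{u(s,\cdot)\le b\}\cap B_{R_1}\big|\ge\eta|B_{R_1+1}|\qquad\text{for all }s\in[-3,-1].
\end{equation}

{\em Step 2.} Let $v=(u-b-M(t+3))_+$, so that $v_t-\cL v\le0$. Put $\mathfrak m(t)=\max_{B_{R_1+2}}v(t,\cdot)$. Let $r\le1$ and $-3+2r\le t\le-1$, and set $s=t-r-r^2$. By \eqref{meas} and Fubini's theorem, there is $y\in B_{R_1+1}$ such that $v(s,\cdot)$ vanishes on at least a fraction $\eta$ of $B_r(y)$.

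Apply Lemma \ref{linear} at scale $r$ around $(s,y)$, with a large fixed radius $R_2$. We obtain a constant $\gamma\in(0,1/2)$ such that, for $r\le1/R_2$,
\[
\max_{B_r(y)}v(s+r^2,\cdot)\le(1-2\gamma)\max_{[s,s+r^2]}\mathfrak m .
\]
Next use \eqref{B1}, with $S=2R_1+3$, over the remaining time $r$. This gives
\begin{equation}\label{iter}
\mathfrak m(t)\le(1-2\gamma)\max_{[t-2r,t]}\mathfrak m+Kr^{-\kappa-1}.
\end{equation}

{\em Step 3.} Let $a_j=a_0(1+\gamma)^j$ and define $r_j$ by $Kr_j^{-\kappa-1}=\gamma a_j$. Fix $a_0$ so large that $\sum r_j\le1/R_2$. Suppose that $\mathfrak m(-1)\ge a_0$, and put $t_0=-1$. Inductively, \eqref{iter} gives $t_{j+1}\in[t_j-2r_j,t_j]\subset[-3,-1]$ with
\[
\mathfrak m(t_{j+1})\ge\frac{1-\gamma}{1-2\gamma}\,a_j\ge a_{j+1}.
\]
This contradicts the boundedness of $\mathfrak m$ on $[-3,-1]$. Hence $\mathfrak m(-1)<a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack} in case (c)]
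Let $(t,x)$ be as in \eqref{unit}, and normalize $u(t,x)=0$. We must bound $h_0=-u(0,0)$ from above, so we assume that it is large. Put
\[
\sigma=\frac1{\kappa+1/2},\qquad r_j=h_j^{-\sigma},\qquad h_{j+1}=h_j+r_j^{-\kappa}.
\]
Then $\sigma\kappa<1<\sigma(\kappa+1)$ and $1\le h_{j+1}-h_j\le h_j$. Therefore
\[
\sum_jr_j=\sum_jh_j^{-\sigma(\kappa+1)}(h_{j+1}-h_j)\le C\int_{h_0}^\infty h^{-\sigma(\kappa+1)}\,dh,
\]
which is small.

Start from $(t_0,x_0)=(0,0)$. Given a point with $u(t_j,x_j)=-h_j$, consider the cylinder $[t_j-3r_j^2,t_j]\times B_{R_1r_j}(x_j)$. If it contains a point where $u=-h_{j+1}$, call that point $(t_{j+1},x_{j+1})$. All these cylinders lie in $[-1/2,0]\times B_1$, and $h_j\to\infty$. So the process stops at some $j$. By connectedness, $u>-h_{j+1}$ on the last cylinder.

Lemma \ref{local}, applied to $r_j^\kappa\big(u(t_j+r_j^2\,\cdot,x_j\delta_{r_j}\cdot)+h_{j+1}\big)$, gives
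\[
u(t_j-r_j^2,\cdot)\le-h_j+C_1r_j^{-\kappa}\quad\text{on }B_{r_j}(x_j).
\]
By \eqref{B2}, $0=u(t,x)\le-h_j+C_Rh_j^{\sigma\kappa}\log h_j$. Since $\sigma\kappa<1$, this bounds $h_j$, and hence $h_0$.
\end{proof}

\section{Ergodic limits along $\cX$-lines and the effective Hamiltonian.}

In this section and the next we work under the assumptions of Theorem \ref{main}.

\begin{definition}
A \emph{cost} is a family of random variables $c(z,z')\in[-\infty,\infty)$, indexed by $z=(t,x)$ and $z'=(t',x')$ with $t'\ge t+1$, such that for every $\omega$
\begin{gather*}
c(\hat zz,\hat zz',\omega)=c(z,z',\tau_{\hat z}\omega),\qquad c(z,z'')\le c(z,z')+c(z',z''),\\
c(z,z')\le(t'-t)\,\Lambda\big(d(x,x')/(t'-t)\big).
\end{gather*}
Here $\Lambda\geq0$ is deterministic and nondecreasing. We put $c^\e(z,z')=\e\,c(D_{1/\e}z,D_{1/\e}z')$.
\end{definition}

The following lemma adapts a standard Euclidean argument \cite{AS,AT}. One-sided bounds are used in a similar way in \cite{JST}.

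\begin{lemma}\label{erg}
Let $c$ be a cost, and let $\bar c(\alpha)=\lim_k k^{-1}\E\,c(0,l_\alpha(k))$. Almost surely, for all $\alpha\in\Q^m$:
\begin{enumerate}
\item[(i)] $k^{-1}c(0,l_\alpha(k))\to\bar c(\alpha)$ as the integer $k\to\infty$;
\item[(ii)] if $T>0$, $z_\e\to z$ and $z'_\e\to z\,l_\alpha(T)$, then $\limsup_{\e\to0}c^\e(z_\e,z'_\e)\le T\bar c(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Kingman's theorem gives an almost sure limit $Y$, with mean $\bar c(\alpha)$. Fix $z=(s,x)$ with $s\ge1$, and let $j=\lceil d(xe^{k\alpha},e^{k\alpha})+2s\rceil$. Since $d(xe^{k\alpha},e^{k\alpha})=k\,d((\delta_{1/k}x)e^\alpha,e^\alpha)$, we have $j=o(k)$. Subadditivity gives
\[
c(0,l_\alpha(k+j))\le c(0,z)+c(z,zl_\alpha(k))+j\Lambda(2|\alpha|+2).
\]
Hence $Y\le Y\circ\tau_z$ almost surely. The two sides have the same law, so they are almost surely equal. Such $z$ generate the group, and therefore $Y$ is constant.

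(ii) Fix a rational $b>\bar c(\alpha)$. The events $S_j=\{c(0,l_\alpha(k))\le bk\text{ for all }k\ge j\}$ have probability tending to one. By the pointwise ergodic theorem for the balls of $\R\times\G$ centered at $0$ (see \cite{T}), almost surely the proportion of points $\hat z$ in a large ball with $\tau_{\hat z}\omega\in S_j$ tends to $\dP(S_j)$.

Any ball $O$ occupies a positive fraction of some centered ball. So there is $j$ such that, for all small $\e$, the ball $O$ contains a point $\hat z_\e$ with $\tau_{D_{1/\e}\hat z_\e}\omega\in S_j$. Given $0<h<T/2$, take for $O$ a sufficiently small ball around $zl_\alpha(h)$. Put $k=\lfloor(T-2h)/\e\rfloor$. Passing through $\hat z_\e$ and $\hat z_\e l_\alpha(\e k)$, we get for small $\e$
\[
c^\e(z_\e,z'_\e)\le b\e k+4h\Lambda(|\alpha|+1).
\]
Let $\e\to0$, then $h\to0$, and then $b\downarrow\bar c(\alpha)$.
\end{proof}

We now turn to the solutions of \eqref{disc}. By uniqueness, $v_p^\e(zz',\omega)=v_p^\e(z',\tau_z\omega)$. Theorem \ref{harnack} applies to $\pi_p+v^\e_p$. Hence $v_p^\e$ itself satisfies \eqref{cone} for all $s$, with $\Lambda$ depending on $p$ but not on $\e$.

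On $K=[-T,T]\times B_T$ this gives $v_p^\e(T+1,0)-C\le v_p^\e\le v_p^\e(-T-1,0)+C$. By stationarity,
\begin{equation}\label{osc}
\E\,\osc_Kv_p^\e\le C_{K,p}.
\end{equation}
Define
\[
V_p^\e=\e\,v_p^\e\circ D_{1/\e},\qquad \oH(p)=-\limsup_{\e\to0}\E\,V_p^\e(0).
\]
Then $P^\e(\pi_p+V_p^\e)=-V_p^\e$, and $\oH$ satisfies the bounds in (H2).

\begin{remark}\label{dense}
Let functions $W^\e$ on $\R\times\G$ satisfy $W^\e(t,x)\le W^\e(s,y)+C(t-s)$ whenever $t-s\ge\max\{\e,d(x,y)\}$. If they converge to a constant on a dense set, then they converge locally uniformly. Indeed, near any point they are bounded above and below, up to a small error, by their values at a slightly earlier and a slightly later point of the dense set.
\end{remark}

\begin{definition}
Fix $\omega$, and let $\e\to0$, possibly along a sequence. A \emph{subcorrector} for $p$ is a family of continuous functions $W^\e$ on $\R\times\G$ with $P^\e(\pi_p+W^\e)\le f^\e$, where the $f^\e$ are continuous and
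\[
W^\e\to0,\qquad f^\e\to\oH(p)\qquad\text{locally uniformly.}
\]
A \emph{supercorrector} is defined by reversing the differential inequality.
\end{definition}

\begin{proposition}\label{subcorr}
For each $p$, almost surely there is a subcorrector along the whole family $\e\to0$.
\end{proposition}
\begin{proof}
{\em Step 1: averaging.} Choose $\e_k$ with $\sum\e_k<\infty$ and $\E V_p^{\e_k}(0)\to-\oH(p)$. Put
\[
w_n=\frac1n\sum_{k\le n}v_p^{\e_k},\qquad f_n=-\frac1n\sum_{k\le n}\e_kv_p^{\e_k}.
\]
The $w_n$ are stationary and satisfy \eqref{cone}. By Lemma \ref{calc}(i), $P(\pi_p+w_n)\le f_n$.

Koml\'os' theorem \cite{K} states that a bounded sequence in $L^1$ has a subsequence all of whose further subsequences have Ces\`aro means converging almost surely to one integrable limit. Let $G'$ be the countable group generated by the $e^\alpha$ with $\alpha\in\Z^m$. By \eqref{osc} and a diagonal argument, we can choose $(\e_k)$ so that the limits
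\[
f=\lim_nf_n(0),\qquad w(z)=\lim_n\big(w_n(z)-w_n(0)\big),\quad z\in\Z\times G',
\]
exist almost surely and are integrable. Again by \eqref{osc}, $\sum_k\e_k\osc_Kv_p^{\e_k}<\infty$ almost surely. So $f_n\to f$ locally uniformly in $\R\times\G$. Hence $f$ is invariant, and $f=\E f=\oH(p)$.

{\em Step 2: the mean of $w$.} The averages need not converge in $L^1$, so $\E w$ need not vanish. However, $w(zz',\omega)=w(z,\omega)+w(z',\tau_z\omega)$, so $\E w$ is a homomorphism. The variables $w_n(1,x)-w_n(0)$ have mean zero and are uniformly bounded above. By Fatou's lemma, $\E w(1,x)\ge0$ for every $x\in G'$. Put $a=\E w(1,0)\ge0$. Then
\[
a+k\,\E w(0,x)=\E w(1,x^k)\ge0\qquad\text{for all }k\in\Z .
\]
Therefore $\E w(t,x)=at$.

{\em Step 3: sublinearity.} The family $c(z,z')=\limsup_n(w_n(z')-w_n(z))$ is a cost. By Step 2, $\bar c(\alpha)=a$ for $\alpha\in\Z^m$. Any two points $z,z'$ with $t<t'$ are joined by finitely many translated arcs of the lines $l_\alpha$, $\alpha\in\Z^m$: move along the generators at a large integer speed, and then wait. Lemma \ref{erg}(ii) therefore gives, almost surely,
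\begin{equation}\label{poly}
\limsup_{\e\to0}c^\e(z_\e,z'_\e)\le a(t'-t)\qquad\text{whenever }z_\e\to z,\ z'_\e\to z'.
\end{equation}
Also $w(k,0)/k\to a$ by Lemma \ref{erg}(i). Forward and backward Birkhoff averages have the same limit, so $w(-k,0)/k\to-a$.

Set $W^\e_n(z)=\e\big(w_n(D_{1/\e}z)-w_n(0)\big)-at$. Fix $z$, take $T>|t|$, and put $k=\lfloor T/\e\rfloor$. Apply \eqref{poly} from $(-\e k,0)$ to $z$, and from $z$ to $(\e k,0)$. We obtain
\[
\lim_{\e\to0}\limsup_n|W_n^\e(z)|=0 .
\]
Hence we can choose $n=n(\e,\omega)$ so large that $W^\e_n\to0$ on a countable dense set, and $f_n\circ D_{1/\e}\to\oH(p)$ locally uniformly. By Remark \ref{dense}, $W^\e_n\to0$ locally uniformly. Finally, since $a\ge0$,
\[
P^\e(\pi_p+W_n^\e)\le f_n\circ D_{1/\e}-a\le f_n\circ D_{1/\e}.\qedhere
\]
\end{proof}

\begin{proposition}\label{supercorr}
We have $V_p^\e(0)\to-\oH(p)$ in $L^1(\Omega)$, and $\oH$ is convex. Moreover, there are integers $k_j\to\infty$ such that, almost surely, every $p\in\Q^m$ has a supercorrector along $\e=1/k_j$.
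\end{proposition}
\begin{proof}
Let $W^\e$ be a subcorrector, and let $\chi=\langle x\rangle+\sqrt{1+t^2}$. The $V_p^\e$ are uniformly bounded. So, for $R$ large depending on $\theta$ and for $\e$ small, the maximum over $\{\chi\le R\}$ of
\[
\theta W^\e-V_p^\e-(1-\theta)\chi=\theta(\pi_p+W^\e)-(\pi_p+V_p^\e)-(1-\theta)(\chi-\pi_p)
\]
is attained at an interior point $z_\e$. Lemma \ref{calc}(ii) gives $V_p^\e(z_\e)\ge-\theta\oH(p)-C(1-\theta)-o(1)$. Maximality gives $V_p^\e(0)\ge V_p^\e(z_\e)-2(1-\theta)-o(1)$. Letting $\e\to0$ and then $\theta\to1$, we find
\[
\liminf_{\e\to0}V_p^\e(0)\ge-\oH(p)\quad\text{almost surely.}
\]
Thus the negative part of $V_p^\e(0)+\oH(p)$ tends to zero in $L^1$. The upper limit of the mean of this variable is zero by definition. Convergence in $L^1$ follows.

By Lemma \ref{calc}(i) and comparison, $p\mapsto v_p^\e$ is concave. So $\oH$ is convex.

Each $V_p^\e(z)$ has the same law as $V_p^\e(0)$. Along a suitable sequence $\e=1/k_j$, we therefore have almost sure convergence for all rational $p$ and all $z$ in a countable dense set. By Remark \ref{dense}, $V_p^\e+\oH(p)$ is a supercorrector.
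\end{proof}

\section{Homogenization for the Hamilton-Jacobi problem}

We write $\limsup^*$ and $\liminf_*$ for the half-relaxed limits. The first lemma is Evans' perturbed test function argument \cite{E}, with convexity in place of gradient bounds.

\begin{lemma}\label{ptf}
Fix $\omega$, and let $u^\e$ be continuous solutions of $P^\e u^\e=0$ in an open set.
\begin{enumerate}
\item[(i)] If the $u^\e$ are locally uniformly bounded below and every rational $p$ has a subcorrector, then $\liminf_*u^\e$ is a supersolution of $u_t+\oH(\nX u)=0$.
\item[(ii)] If the $u^\e$ are locally uniformly bounded above and every rational $p$ has a supercorrector, then $\limsup^*u^\e$ is a subsolution.
\end{enumerate}
The limits are tested only at points where they are finite.
\end{lemma}
\begin{proof}
(i) Let $\liminf_*u^\e-\varphi$ have a strict local minimum at $z_0$, and put $p_0=\nX\varphi(z_0)$. Given $\theta\in(0,1)$, choose a rational $p$ with $|p-p_0|<1-\theta$. Along a subsequence, the function
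\[
\theta(\pi_p+W^\e)-u^\e-(\theta\pi_p-\varphi)
\]
has local maxima at points tending to $z_0$. Lemma \ref{calc}(ii) applies there with $R=|p_0|+2$. In the limit it gives $-\varphi_t(z_0)\le\theta\oH(p)+C(1-\theta)$. Let $\theta\to1$, and use the continuity of $\oH$.

(ii) Argue in the same way with $\theta u^\e-(\pi_p+W^\e)-(\theta\varphi-\pi_p)$. This gives $\theta\varphi_t(z_0)\le-\oH(p)+C(1-\theta)$.
\end{proof}

Supercorrectors are available only along one sequence. That is enough to bound a subadditive limit, which then controls the whole family. For $t'\ge t+1$ define
\begin{equation}\label{cost}
c(z,z',\omega)=\sup_u\big(u(z')-u(z)\big),
\end{equation}
where $u$ ranges over the solutions of $Pu=0$ with bounded continuous data at time $t-1$. By Proposition \ref{wp}, countably many data suffice, so $c$ is measurable. It is stationary. It is subadditive because solutions can be restarted at later times. By Theorem \ref{harnack} it is therefore a cost.

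Let $\oL=\oH^*$ be the effective Lagrangian. It is finite and continuous, by (H2).

\begin{lemma}\label{ident}
The cost \eqref{cost} satisfies $\bar c(\alpha)\le\oL(\alpha)$ for all $\alpha\in\Q^m$.
\end{lemma}
\begin{proof}
Fix $\omega$ for which Lemma \ref{erg}(i) and Proposition \ref{supercorr} hold. Choose solutions $u_j$ with $u_j(0)=0$ and $u_j(l_\alpha(k_j))\ge c(0,l_\alpha(k_j))-1$. Let
\[
U=\limsup{}^*\,k_j^{-1}u_j\circ D_{k_j}\qquad\text{in }\{t>0\}.
\]
Then $U(l_\alpha(1))\ge\bar c(\alpha)$. By \eqref{cone}, the rescaled functions are locally uniformly bounded above, and $U(l_\alpha(h))\le h\Lambda(|\alpha|+1)$ for $h>0$.

By Lemma \ref{ptf}(ii), $U_t+\alpha\cdot\nX U\le\oL(\alpha)$. Equivalently, the upper semicontinuous function $U(t,xe^{t\alpha})-t\oL(\alpha)$ has nonpositive time derivative in the viscosity sense. It is therefore nonincreasing in $t$. Taking $x=0$ gives
\[
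\bar c(\alpha)\le h\Lambda(|\alpha|+1)+(1-h)\oL(\alpha),
\]
and we let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\omega$ in the event of probability one on which all rational $p$ have subcorrectors and Lemma \ref{erg} holds for \eqref{cost}. This event does not depend on $g$. By comparison, $|u^\e|\le\|g\|_\infty+Ct$. Let $\overline u=\limsup^*u^\e$ and $\underline u=\liminf_*u^\e$. The initial barriers in the Appendix are uniform in $\e$, so both limits equal $g$ at $t=0$.

By Lemma \ref{ptf}(i), $\underline u$ is a supersolution of \eqref{eff}.

By the definition of $c$, we have $u^\e(z')\le u^\e(z)+c^\e(z,z')$ when $t\ge\e$ and $t'\ge t+\e$. Lemmas \ref{erg}(ii) and \ref{ident} then give
\[
\overline u(z)\le\overline u\big(z\,l_\alpha(-T)\big)+T\oL(\alpha)\qquad\text{for }0<T<t,\ \alpha\in\Q^m .
\]
If $\varphi$ touches $\overline u$ from above at $z$, letting $T\to0$ yields $\varphi_t+\alpha\cdot\nX\varphi-\oL(\alpha)\le0$ there. The supremum over $\alpha$ is $\varphi_t+\oH(\nX\varphi)\le0$. So $\overline u$ is a subsolution.

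Proposition \ref{wp} applies to \eqref{eff} and gives $\overline u\le\underline u$. This is the claimed convergence.
\end{proof}

\begin{remark}\label{lattice}
The same proof allows data $g_\e\to g$ boundedly and locally uniformly. As a consequence, the theorem also holds when (H4) is assumed only for $\R\times G_0$, with $G_0$ a cocompact lattice of $\G$. Indeed, translating the medium by an independent uniform point $y$ of a fundamental domain makes its law stationary and ergodic. Undoing the translation only moves the data and the solutions by $\delta_\e y\to0$.
\end{remark}

\section{Failure of homogenization for $1<\lambda\le2$.}

We build a diffusion with a thin invariant set $E$, near which the running cost vanishes. When $\lambda\le2$, forcing a path towards $E$ has a cost proportional to the gain in the logarithm of the distance. That logarithm survives the limit as a hidden variable. In the second example it is tied to the velocity in a Heisenberg factor. A path can then gain proximity to $E$ on one half of a loop and spend it on the other half, which no equation of the form \eqref{eff} can reproduce.

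Let $\G_0=\R^3\times\R\times\R^3$, with the product
\[
(\xi,y,\zeta)(\xi',y',\zeta')=(\xi+\xi',\,y+y',\,\zeta+\zeta'+y\xi').
\]
Its generators are $X_i=\partial_{\xi_i}+y\partial_{\zeta_i}$, $i=1,2,3$, and $X_4=\partial_y$. These coordinates differ from exponential ones by a polynomial diffeomorphism. The integer points form a cocompact lattice.

Let $\cT_\varrho=\{y^2+|\zeta|^2<\varrho^2\}$. A lattice translation either preserves the functions $y$ and $\zeta$, or maps $\cT_{1/4}$ to a disjoint set. So any function of $(y,\zeta)$ supported in $\cT_{1/4}$ has a periodic extension, which we denote by the same symbol. Let $E$ be the union of the lattice translates of $\{y=0,\ \zeta=0\}$. Fix a smooth cutoff $0\le\chi(y,\zeta)\le1$, equal to $1$ on $\cT_{1/8}$ and supported in $\cT_{1/4}$.

For a parameter $\ell\in[-1,1]$, let the nonzero columns of $\Sigma$ be
\[
e_i+\ell\,\chi\,\zeta_i\,e_4,\qquad i=1,2,3 .
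\]
Since $X_4X_i=X_iX_4+\partial_{\zeta_i}$, on functions of $(y,\zeta)$ in $\cT_{1/8}$ we have
\begin{equation}\label{Lform}
\cL=y^2\Delta_\zeta+\ell\,\zeta\cdot\nabla_\zeta+2\ell y\,\zeta\cdot\nabla_\zeta\partial_y+\ell^2|\zeta|^2\partial_y^2 .
\end{equation}
The associated diffusion, driven by a Brownian motion $\mathsf B$ in $\R^3$, satisfies there
\begin{equation}\label{sde}
d\xi=\sqrt2\,d\mathsf B,\qquad dy=\sqrt2\,\ell\,\zeta\cdot d\mathsf B,\qquad d\zeta=\sqrt2\,y\,d\mathsf B+\ell\zeta\,dt .
\end{equation}
In particular it never leaves $E$ if it starts on $E$.

\begin{lemma}\label{wlem}
Let $w=\frac12\chi\log(|\zeta|^2+y^4)$, extended periodically. There is a smooth periodic $V\ge0$, vanishing on $\cT_{1/16}$, such that for all $\ell\in[-1,1]$
\[
\cL w+V\ge\ell+\tfrac18|\nX w|^2\qquad\text{outside }E .
\]
\end{lemma}
\begin{proof}
Write $\phi=|\zeta|^2+y^4$. In $\cT_{1/8}\setminus E$ we compute
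\begin{align*}
\Delta_\zeta w&=\frac3\phi-\frac{2|\zeta|^2}{\phi^2}\ge\frac1\phi,&
\zeta\cdot\nabla_\zeta w&=1-\frac{y^4}\phi,\\
|2y\,\zeta\cdot\nabla_\zeta\partial_yw|&=\frac{8y^4|\zeta|^2}{\phi^2}\le\frac{8y^4}\phi,&
\partial_y^2w&=\frac{6y^2}\phi-\frac{8y^6}{\phi^2}\ge-\frac{2y^2}\phi .
\end{align*}
Therefore
\[
\cL w\ge\ell+\frac{y^2}\phi\big(1-9y^2-2|\zeta|^2\big)\ge\ell+\frac{y^2}{2\phi},\qquad
|\nX w|^2=\frac{y^2|\zeta|^2+4y^6}{\phi^2}\le\frac{4y^2}\phi .
\]
This proves the inequality in $\cT_{1/8}\setminus E$ for any $V\ge0$. Outside the translates of $\cT_{1/8}$, the horizontal derivatives of $w$ are bounded. It suffices to take $V$ large there.
\end{proof}

Put $w^\e=\e\,w\circ\delta_{1/\e}$. Then $w^\e\le0$. Since $w$ is periodic and locally integrable, $w^\e\to0$ in $L^1_{loc}$. Define $a_0\in(0,1)$ by $2a_0^{\lambda-1}=1/8$. Because $\lambda\le2$,
\[
|p+a\nX w|^\lambda\le2|p|^\lambda+2a^\lambda(1+|\nX w|^2).
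\]
Lemma \ref{wlem} and $V\geq aV$ now give, outside $E$, for all $p$ and all $0\le a\le a_0$,
\begin{equation}\label{key}
-a\cL w+|p+a\nX w|^\lambda-V\le-a\ell+2|p|^\lambda+2a^\lambda .
\end{equation}
We shall compare $u^\e$ with subsolutions $\varphi+aw^\e$, which for $a>0$ tend to $-\infty$ at $\delta_\e E$. This is legitimate: constants are subsolutions, so we may first take the maximum with $-\|g\|_\infty$.

We also use the Feynman-Kac formula for linear equations with smooth periodic diffusion and drift. It gives a continuous viscosity solution, which dominates bounded subsolutions by Proposition \ref{wp}.

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Take $\G=\G_0$, $\ell=1$ and $g=0$. By \eqref{key}, $a_0(t/2+w^\e)$ is a subsolution. So any locally uniform limit of $u^\e$ is at least $a_0t/2$ almost everywhere, and hence everywhere.

On the other hand, $u^\e_t-\cL^\e u^\e\le V\circ\delta_{1/\e}$. The diffusion started at $0$ stays on $E$, where $V=0$. Hence $u^\e(t,0)\le0$, a contradiction.
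\end{proof}

For part (ii) we take $\G=\G_0\times\R\times\mathbb H$, where $\mathbb H$ is the first Heisenberg group. The new coordinates are $\vartheta\in\R$ and $\eta\in\R^3$, and the new generators are
\[
X_5=\partial_\vartheta,\qquad X_6=\partial_{\eta_1}+\eta_2\partial_{\eta_3},\qquad X_7=\partial_{\eta_2}.
\]
We keep $\Sigma$ and $V$ as above, with
\[
\ell=-\cos\vartheta,\qquad b=\cos\vartheta\,e_6+\sin\vartheta\,e_7 .
\]
There is no diffusion in $\vartheta$, so \eqref{Lform}-\eqref{key} remain valid.

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Suppose that $\oH$ and $\e=\e_n$ exist, and let $u$ denote the limit for the datum $g$. Although $\oH$ is only continuous, $u$ can be compared with bounded smooth strict sub- and supersolutions having bounded horizontal gradient. To see this, penalize with a small multiple of $\langle x\rangle$.

{\em Step 1: an upper bound for $\oH$.} For $0\le a\le a_0$ let $\Phi_a(p)=|p-ae_6|+2|p|^\lambda+2a^\lambda$. We have $b\cdot\nX w=0$ and $-a\ell-b\cdot p=b\cdot(ae_6-p)$. So \eqref{key} gives, for smooth $\varphi$,
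\[
P^\e(\varphi+aw^\e)\le\varphi_t-\cL^\e\varphi+\Phi_a(\nX\varphi).
\]
Let $g\in C_c^\infty$. Let $k_1,k_2$ be smooth and constant outside a compact set, with $k_1>\Phi_a(\nX g)$ and $k_2<\oH(\nX g)$.

For $\e$ small, $g-tk_1+aw^\e$ is a subsolution of \eqref{eps} on a short time interval independent of $\e$. Passing to the limit, $u\ge g-tk_1$ there. For short times $g-tk_2$ is a strict supersolution of \eqref{eff}, so $u\le g-tk_2$. Hence $k_2\le k_1$. Since $g,k_1,k_2$ are arbitrary, $\oH\le\Phi_a$. The choice $a=(p_6)_+$ gives
\begin{equation}\label{Hbound}
\oH(p)\le\dist(p,\R_+e_6)+4|p|^\lambda\qquad\text{for }|p|\le a_0 .
\end{equation}

{\em Step 2: a loop of zero cost.} Let $x_*$ be the point with $\eta_3=-\pi$ and all other coordinates zero. We claim that, for every $g\in C_c^\infty$,
\begin{equation}\label{loop}
u(2\pi,0)\le g(x_*).
\end{equation}
Fix a small $h>0$ and put $T=2\pi-4h$. Let $x_0$ have $\vartheta=-\pi/2+h$ and all other coordinates zero. If $\vartheta_0=-\pi/2+h'$ with $|h'-h|\le h/2$, then
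\begin{equation}\label{margin}
\int_0^s\cos(\vartheta_0+\sigma)\,d\sigma=2\sin(s/2)\sin(s/2+h')\ge\nu s\qquad\text{for }0\le s\le T,
\end{equation}
with some $\nu=\nu(h)\in(0,1)$.

Put $k=1+3/\nu$ and $\alpha=-k\chi y\,e_4+\e e_5$. With $\lambda'=\lambda/(\lambda-1)$ we have $|q|^\lambda\ge-\alpha\cdot q-|\alpha|^{\lambda'}$. The Feynman-Kac formula therefore gives
\begin{equation}\label{FK}
u^\e(T,\delta_\e x)\le\mathbf E_x\Big[g(\delta_\e Z_{T/\e})+\e\int_0^{T/\e}\big(V+|\alpha|^{\lambda'}\big)(Z_t)\,dt\Big],
\end{equation}
where $Z$ is the diffusion with generator $\cL+(b+\alpha)\cdot\nX$.

Let $\varrho\le1/16$. Start $Z$ at $x\in B_r(x_0)$, where $r\le h/2$ is so small that this ball lies over $\cT_\varrho$. Then $\vartheta_t=\vartheta_0+\e t$, with $\vartheta_0$ as in \eqref{margin}. For $F=|\zeta|^2+\nu y^2$, formula \eqref{Lform} gives in the tube
\[
\cL F+(b+\alpha)\cdot\nX F=(6-2k\nu)y^2+2(\ell+\nu\ell^2)|\zeta|^2\le2(\ell+\nu)F .
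\]
So $F(Z_t)\exp\big(-2\int_0^t(\ell+\nu)\big)$, stopped at the exit from $\cT_\varrho$, is a nonnegative supermartingale. By \eqref{margin} it dominates $F(Z_t)$ up to time $T/\e$. The probability of exiting before that time is thus at most $F(x)/(\nu\varrho^2)$. This tends to zero with $r$, uniformly in $\e$.

If there is no exit, the integrand in \eqref{FK} is at most $(k\varrho+\e)^{\lambda'}$. On that event, by \eqref{sde}, the coordinates $\xi,y,\zeta,\vartheta$ of $\delta_\e Z_{T/\e}$ tend to zero in probability, uniformly in $x$. The Heisenberg component is deterministic. It tends to $\eta(T)$, where
\[
\dot\eta_1=\cos(\vartheta_0+s),\qquad\dot\eta_2=\sin(\vartheta_0+s),\qquad\dot\eta_3=\eta_2\dot\eta_1,\qquad\eta(0)=0 .
\]
Let $x_h$ be the resulting point of $\G$ for $\vartheta_0=-\pi/2+h$. Since $\varrho$ is arbitrary, the numbers $M_{\e,r}=\max_{x\in B_r(x_0)}u^\e(T,\delta_\e x)$ satisfy
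\[
\limsup_{r\to0}\limsup_{\e\to0}M_{\e,r}\le g(x_h).
\]

Estimate \eqref{B1} applies to $\e^{-1}u^\e\circ D_\e$. It gives $u^\e(t,x)\le M_{\e,r}+C_r(t-T)$ whenever $d(x,\delta_\e x_0)\le t-T$. Pass to the distributional limit in the open cone $\|x\|<t-T$, and use the continuity of $u$ at the vertex. We get $u(T,0)\le\limsup_\e M_{\e,r}$ for every small $r$. Hence $u(T,0)\le g(x_h)$.

For $h=0$ the curve is $\eta_1=1-\cos s$, $\eta_2=-\sin s$, and $\eta_3(2\pi)=-\pi$. So $x_h\to x_*$ as $h\to0$, which proves \eqref{loop}.

{\em Step 3: the contradiction.} Let $K=\sup|\nX\langle x\rangle|$. Let $\beta$ be smooth and nonincreasing, equal to $1$ up to $\langle x_*\rangle+2\pi K$, and eventually zero. The cutoff $\tilde\chi=\beta(\langle x\rangle+Kt)$ satisfies $\tilde\chi_t+|\nX\tilde\chi|\le0$. Choose $\gamma>0$ small, and then $S$ large, so that $\gamma|\eta_2|\le1$ and $S+\eta_1+\gamma\eta_3\ge0$ on its support in $\{t\ge0\}$. Put
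\[
\varphi=\tilde\chi\,(S+\eta_1+\gamma\eta_3).
\]
Since $\nX(\eta_1+\gamma\eta_3)=(1+\gamma\eta_2)e_6$, we have $\varphi_t+\dist(\nX\varphi,\R_+e_6)\le0$. By \eqref{Hbound}, there is $C$ such that $s\varphi-Cs^\lambda t$ is a strict subsolution of the effective equation for all small $s>0$.

Take $g=s\varphi(0,\cdot)$. Comparison and \eqref{loop} give
\[
sS-2\pi Cs^\lambda\le u(2\pi,0)\le g(x_*)=sS-\pi\gamma s .
\]
Since $\lambda>1$, this is false for small $s$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{calc}]
The rescaled coefficients satisfy the assumptions with the same $C_0$ and $\Psi_2$. So we take $\e=1$.

{\em Step 1: doubling.} Let $U_1=\theta u_1$. Let $U_2=(1-\theta)u_2$ in (i), and $U_2=-v$ in (ii). We may assume that $U_1+U_2-\varphi$ has a strict local maximum at $z_0$. Using a right-invariant penalization, as in \cite{W}, we maximize locally
\[
U_1(t,x)+U_2(t,y)-\Phi_n,\qquad\Phi_n=\varphi(t,x)+n|xy^{-1}|^2 .
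\]
On compact sets $|xy^{-1}|$ is comparable to $|x-y|$. As usual, the maximizers satisfy $(t_n,x_n),(t_n,y_n)\to z_0$ and $n|x_n-y_n|^2\to0$. The values of $U_1$ and $U_2$ there converge to their values at $z_0$.

Apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}. It gives limiting superjets of $U_1$ and $U_2$ whose time derivatives add up to $\varphi_t(t_n,x_n)$. Their Euclidean Hessians form a block diagonal matrix bounded above by $D^2\Phi_n+n^{-1}Id$.

The product $xy^{-1}$ is unchanged when both points are multiplied on the right by $e^{s\alpha}$. So the horizontal gradients of the two jets are $q_n+\nX\varphi(t_n,x_n)$ and $-q_n$, with $|q_n|\le Cn|x_n-y_n|$. In particular $|x_n-y_n|(1+|q_n|)\to0$, and (H3) is available.

Let $\Sigma_k$ be the columns of $\Sigma$. The values of $\cL$ on the two jets add up to at most
\[
\sum_k\frac{d^2}{ds^2}\Big|_{s=0}\Phi_n\big(t_n,\,x_ne^{s\Sigma_k(t_n,x_n)},\,y_ne^{s\Sigma_k(t_n,y_n)}\big)+o(1).
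\]
The smooth map $xe^{s\alpha}e^{-s\alpha'}y^{-1}$ is independent of $s$ when $\alpha=\alpha'$. Hence its first two $s$-derivatives are $O(|\alpha-\alpha'|)$. By (A), the penalization contributes $O(n|x_n-y_n|^2)$. The sum is therefore at most $\cL\varphi(z_0)+o(1)$. From now on we omit $t_n$.

{\em Step 2: part (i).} Adding the two inequalities gives
\[
\varphi_t-\cL\varphi+\theta H(x_n,p_n)+(1-\theta)H(y_n,p'_n)\le\theta f_1+(1-\theta)f_2+o(1),
\]
where $\theta p_n+(1-\theta)p'_n=\nX\varphi(x_n)$. Fix $\sigma\in(0,1)$. For large $n$, (H3) and convexity give
\[
\sigma\big[\theta H(x_n,p_n)+(1-\theta)H(y_n,p'_n)\big]\ge H(y_n,\sigma\nX\varphi(x_n))-C_0(1-\sigma).
\]
Let $n\to\infty$ and then $\sigma\to1$.

{\em Step 3: part (ii).} Put $p_n=(q_n+\nX\varphi(x_n))/\theta$. Subtracting the two inequalities gives
\[
\varphi_t-\cL\varphi\le\theta f_1-f+H(y_n,q_n)-\theta H(x_n,p_n)+o(1).
\]
Let $\sigma=\sqrt\theta$, so that $(1-\theta)/2\le1-\sigma\le1-\theta$. By convexity and (H3), for large $n$,
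\begin{align*}
H(y_n,q_n)&\le\sigma H(y_n,\sigma p_n)+(1-\sigma)H\Big(y_n,-\frac{\nX\varphi(x_n)}{1-\sigma}\Big)\\
&\le\theta H(x_n,p_n)+(1-\sigma)\big(C_0+\Psi_2(2R+1)\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
{\em Comparison.} Let $u$ and $v$ be a bounded sub- and supersolution on $[0,T)\times\G$, ordered at $t=0$. For $\eta>0$ the function
\[
\theta u-v-(1-\theta)(\langle x\rangle+Ct)-\eta/(T-t)
\]
attains its maximum. If $C$ is large, independently of $\theta$, Lemma \ref{calc}(ii) excludes a maximum at a positive time. Letting $\eta\to0$ and $\theta\to1$ gives $u\le v$.

For a sub- and supersolution $v_1,v_2$ of \eqref{disc}, maximize $\theta v_1-v_2-(1-\theta)(\langle x\rangle+\sqrt{1+t^2})$. Lemma \ref{calc}(ii), applied to $\pi_p+v_1$ and $\pi_p+v_2$, gives $\e(\theta v_1-v_2)\le C(1-\theta)$ at the maximum. Letting $\theta\to1$ gives $v_1\le v_2$.

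{\em Existence.} We use Perron's method \cite{CIL}. For \eqref{disc} the barriers are the constants $-\Psi_i(|p|)/\e$. For \eqref{eps}, given $x_0$ and $\eta>0$, choose a smooth $\phi\ge g$, constant outside a compact set, with $\phi(x_0)\le g(x_0)+\eta$. Then $\phi+Ct$ is a supersolution, with $C$ independent of $\e$ and $\omega$. Lower barriers are built in the same way.

{\em Stability and measurability.} Fix $\e$. These barriers, half-relaxed limits and comparison show that the solutions depend continuously on $g$. They also show continuous dependence on the coefficients, for locally uniform convergence within the set of realizations of $(A,H)$. The map $\omega\mapsto(A,H)(\cdot,\omega)$ is measurable for this separable metrizable topology. Hence the solutions are measurable in $\omega$.
\end{proof}

\end{document}
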